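\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[numbers]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathds{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SRev}{\mathrm{SRev}}
\newcommand{\BRev}{\mathrm{BRev}}
\newcommand{\TRev}{\mathrm{TRev}}
\newcommand{\rk}{\mathrm{rk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Simple auctions under negative dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

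\begin{abstract}
When a buyer's values for several items are independent, posted prices earn a constant fraction of the optimal revenue. When the values are arbitrarily dependent, they may earn an arbitrarily small fraction, even with two items. We settle the case of negative dependence for additive buyers. If every pair of values is negatively quadrant dependent, then selling separately or selling the grand bundle is within a factor $5.9$ of optimal for one buyer, and a sequence of two-part tariffs is within a factor $27$ for any number of independent buyers. More generally, if pairwise joint tails exceed their independent counterparts by a factor of at most $\kappa$, the worst-case loss is $(1+o(1))\log\kappa$ for one buyer and of order $\log\kappa$ for several. We also obtain a constant factor for a buyer with a matroid constraint under negative upper orthant dependence. No bound depends on the number of items or buyers. The proofs adapt a Bonferroni argument developed for negatively dependent p-values.
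\end{abstract}

\tableofcontents

\section{Introduction}

The revenue-maximizing auction for a single item has been understood since \citet{M81}. With several items, optimal mechanisms may require lotteries and infinite menus, and much research has instead asked how much is lost by using simple ones. Following \citet{HN17} and \citet{LY13}, \citet{BILW20} proved that for one additive buyer, the better of selling separately and selling the grand bundle earns one sixth of the optimal revenue. The constant was sharpened to $5.2$ by \citet{MS21}. Constant factors were also obtained for several buyers \citep{Y15,CDW16} and for richer valuations \citep{RW18,CM16,CZ17}.

All these theorems assume that a buyer's values for different items are independent, and some assumption is necessary. Under arbitrary dependence, the ratio of the optimal revenue to that of simple mechanisms is unbounded \citep{BCKW15}, already for two items \citep{HN19}. Which forms of dependence leave the ratio bounded has been a standing question since these examples appeared.

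The known answers require a model for the entire joint distribution. \citet{CMS15} and \citet{BDHS15} treat values built linearly from independent components. \citet{CO21} treat Markov random fields of weighted degree $\Delta$, and obtain a factor $e^{O(\Delta)}$ for a single buyer. This was improved to $O(\Delta)$, for a single subadditive buyer, by \citet{LPS24}. These results leave out basic examples of negative dependence, such as values driven by a random ranking of the items or by shares of a fixed total. Such distributions are concentrated on very few of the combinations that independence would allow, and have $\Delta=\infty$. To our knowledge, it has remained open whether negative dependence implies any finite bound, even for two items.

We show that it does, and that for additive buyers only pairs of items matter. For one buyer, the factor $6$ of \citet{BILW20} survives when independence is replaced by pairwise negative quadrant dependence. For several buyers, we again obtain a constant. We also determine how the guarantee deteriorates when pairs are allowed a bounded amount of positive dependence. As a special case, the $O(\Delta)$ bound for Markov random fields extends to any number of additive buyers.

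Our method comes from multiple testing. \citet{CRW22} bound the probability that $k$ negatively dependent p-values are small by summing over subsets of size $k$ and replacing each joint probability by a product. The terms with $k\ge2$ then have a total that is small and free of the number of p-values. We apply this to the number of items worth more than $t$. The term with $k=1$ is of order $1/t$, and its integral, the expected welfare, can be infinite. The term with $k=2$ is of order $1/t^2$, and is integrable. An incentive argument, valid under every dependence structure, shows that the seller's revenue is controlled without the first term. For matroid constraints, we also need the terms of high order.

Section~\ref{sec:notions} defines the dependence conditions and gives examples. Section~\ref{sec:one} treats one additive buyer, and contains the lemmas used throughout. Section~\ref{sec:many} turns to several buyers, Section~\ref{sec:matroid} turns to matroid constraints, and Section~\ref{sec:conc} concludes.

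\section{Notions of negative dependence}\label{sec:notions}

Let $\cK=\{1,\dots,K\}$ be the set of items, and let $\mathbf V=(V_1,\dots,V_K)$ be a nonnegative random vector of values. Logarithms are natural, and ``increasing'' is meant weakly. We give the conditions in order of increasing strength.

For $\kappa\ge1$, we call $\mathbf V$ \emph{$\kappa$-dependent} if
\begin{equation}\label{eq:kappa}
\p(V_i>s,\ V_j>t)\le\kappa\,\p(V_i>s)\,\p(V_j>t)\quad\text{for all $i\ne j$ and $s,t\in\R$}.
\end{equation}
The case $\kappa=1$ is \emph{pairwise negative quadrant dependence} \citep{L66}. Integrating \eqref{eq:kappa} over level sets gives
\begin{equation}\label{eq:kappa-f}
\E[g(V_i)h(V_j)]\le\kappa\,\E[g(V_i)]\,\E[h(V_j)]\quad\text{for $i\neq j$ and nonnegative increasing $g,h$}.
\end{equation}
The vector is \emph{negative upper orthant dependent} if
\begin{equation}\label{eq:nuod}
\p\Big(\bigcap_{j\in A}\{V_j>t_j\}\Big)\le\prod_{j\in A}\p(V_j>t_j)\quad\text{for all $A\subseteq\cK$ and $t_j\in\R$}.
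\end{equation}
This implies \eqref{eq:kappa} with $\kappa=1$. It is implied by negative association \citep{JP83}, and in particular by independence.

\smallskip\noindent\textbf{Closure properties.}
Conditions \eqref{eq:kappa} and \eqref{eq:nuod} are preserved when coordinates are deleted, and when an increasing function is applied to each coordinate.

\subsection*{Examples}

\textit{Rankings and shares:} Uniformly random permutations, multinomial vectors and Dirichlet vectors are negatively associated \citep{JP83}. Thus \eqref{eq:nuod} holds if each $V_j$ is an increasing function of the $j$-th coordinate of such a vector.

\textit{Gaussian copulas:} Gaussian vectors with nonpositive correlations are negatively associated \citep{JP83}, so the same conclusion holds for them.

\textit{Pairwise independence:} Here $\kappa=1$, whatever the higher-order dependence.

\textit{Latent classes:} Suppose that the buyer belongs to one of finitely many classes, with probabilities $\pi_\ell\ge\pi$, and that $\mathbf V$ is $1$-dependent within each class. Then $\kappa=1/\pi$ works, since $\sum_\ell\pi_\ell a_\ell b_\ell\le\pi^{-1}(\sum_\ell\pi_\ell a_\ell)(\sum_\ell\pi_\ell b_\ell)$ for nonnegative $a_\ell,b_\ell$.

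\textit{Markov random fields:} Suppose that, relative to a product of probability measures, $\mathbf V$ has density proportional to $\exp(\sum_e\psi_e(\mathbf v_e))$, where $e$ ranges over subsets of $\cK$ and $|\sum_{e\ni i}\psi_e|\le\Delta$ for every $i$. The conditional density of $V_i$ given the other values lies in $[e^{-2\Delta},e^{2\Delta}]$, and so does its marginal density. Hence $\kappa=e^{4\Delta}$ works.

\section{Selling to one additive buyer}\label{sec:one}

\subsection{Recap: mechanisms and posted prices}

A buyer of type $\mathbf v$ has value $f_{\mathbf v}(S)$ for a set $S$ of items. The buyer is \emph{additive} if $f_{\mathbf v}(S)=\sum_{j\in S}v_j$. Every valuation in this paper is nonnegative and satisfies
\begin{equation}\label{eq:val}
v_j\id_{\{j\in S\}}\le f_{\mathbf v}(S)\le v_j\id_{\{j\in S\}}+f_{\mathbf v}(S\setminus\{j\}).
\end{equation}
A \emph{mechanism} measurably assigns to each possible type $\mathbf v$ a random set $S(\mathbf v)$ and an expected payment $p(\mathbf v)$. It must be incentive compatible and individually rational, which means that for all possible types $\mathbf v,\mathbf w$,
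\begin{equation}\label{eq:ic}
U(\mathbf v):=\E[f_{\mathbf v}(S(\mathbf v))]-p(\mathbf v)\ge\max\{0,\ \E[f_{\mathbf v}(S(\mathbf w))]-p(\mathbf w)\}.
\end{equation}
Let $\Rev$ be the supremum of $\E[p(\mathbf V)]$ over all mechanisms. Let $\SRev$ be the supremum of the revenue from posting a price for each item, and $\BRev$ that from posting one price for the whole of $\cK$. A buyer who is indifferent about a posted price is assumed to decline.

For a random variable $X\ge0$, write
\[
r(X)=\sup_{t\ge0}\ t\,\p(X>t).
\]
Then $\BRev=r(f_{\mathbf V}(\cK))$, and for an additive buyer $\SRev=\sum_jr(V_j)$. If $0<r(V_j)<\infty$, then $\p(r(V_j)/V_j\le x)\le x$ for all $x>0$. In other words, $r(V_j)/V_j$ is a p-value, and counting valuable items amounts to counting small weighted p-values.

\subsection{Posted prices under negative dependence}

\begin{theorem}[One additive buyer]\label{th:one}
Let $M=\max\{\SRev,\BRev\}$. If $\mathbf V$ is pairwise negatively quadrant dependent, then
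\begin{equation}\label{eq:one}
\Rev\le5.9\,M.
\end{equation}
If $\mathbf V$ is $\kappa$-dependent, then
\begin{equation}\label{eq:one-kappa}
\Rev\le(9+2.4\log\kappa)\,M.
\end{equation}
As $\kappa\to\infty$, the factor in \eqref{eq:one-kappa} can be replaced by $\log\kappa+O(\log\log\kappa)$.
\end{theorem}

Nothing is assumed about moments, densities, or the joint law of three or more values. Moreover, the mechanisms in \eqref{eq:one} can be computed from the marginal distributions and the distribution of the total value.

The proof uses three lemmas. The first allows the seller's gain from one selected item to be bounded by a posted price, under arbitrary dependence. It is a version of the discounting argument that appears in \citep{BBHM05,CHK07,RW18}, and that \citet{LPS24} used for dependent items. We need a form that retains the allocation and sees each item only on the event that it is selected.

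\begin{lemma}\label{lem:select}
Let $J=J(\mathbf V)$ be measurable with values in $\{0\}\cup\cK$, where $0$ means that no item is selected. Put $\rho_j=r(V_j\id_{\{J=j\}})$. For every mechanism and every $a>1$,
\[
\E[p(\mathbf V)]\le\frac a{a-1}\Big(\log a\sum_{j\in\cK}\rho_j+\E\big[f_{\mathbf V}(S(\mathbf V)\setminus\{J\})\big]\Big).
\]
\end{lemma}

\begin{proof}
Let $x_j(\mathbf w)=\p(j\in S(\mathbf w))$, and define
\[
\phi_j(s)=\max\Big\{0,\ \sup_{\mathbf w}\big(s\,x_j(\mathbf w)-p(\mathbf w)\big)\Big\},\qquad s\ge0.
\]
By \eqref{eq:ic}, $p$ is bounded below. Thus $\phi_j$ is finite, nonnegative, increasing, convex and $1$-Lipschitz.

Fix a type $\mathbf v$ with $J(\mathbf v)=j\in\cK$, and write $L=\E[f_{\mathbf v}(S(\mathbf v)\setminus\{j\})]$. By \eqref{eq:val} and \eqref{eq:ic},
\[
\phi_j(v_j)\le U(\mathbf v)\le v_jx_j(\mathbf v)+L-p(\mathbf v).
\]
Also, $\phi_j(av_j)\ge av_jx_j(\mathbf v)-p(\mathbf v)$ by definition. Eliminating $v_jx_j(\mathbf v)$ gives
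\begin{equation}\label{eq:pointwise}
(a-1)p(\mathbf v)\le\phi_j(av_j)-a\phi_j(v_j)+aL.
\end{equation}
There is a measure $\mu_j$ on $[0,\infty)$ of mass at most $1$ with $\phi_j(s)=\phi_j(0)+\int(s-t)_+\,\mu_j(\mathrm dt)$. Since
\[
(as-t)_+-a(s-t)_+=a\int_{t/a}^t\id_{\{s>y\}}\d y,
\]
we obtain
\[
\E\big[(\phi_j(aV_j)-a\phi_j(V_j))\id_{\{J=j\}}\big]
\le\sup_{t>0}\ a\int_{t/a}^t\p(V_j>y,\ J=j)\d y\le a\rho_j\log a.
\]
On $\{J=0\}$, individual rationality gives $p(\mathbf v)\le\E[f_{\mathbf v}(S(\mathbf v))]$. Taking expectations in \eqref{eq:pointwise} and summing over $j$ completes the proof.
\end{proof}

The second lemma bounds a mean by the revenue of a posted price. For $\kappa=1$, it is a calculation of the kind used in pricing with known mean and variance \citep{CFKMMM18}. Set $c(1)=2.6$. For $\kappa>1$, let $c(\kappa)$ be the largest solution $c$ of
\[
c-2\log c=\log\kappa+7/4.
\]
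The inequality $\log c\le c/4+\log4-1$ gives $c(\kappa)\le5.05+2\log\kappa$. It follows in turn that $c(\kappa)=\log\kappa+O(\log\log\kappa)$ as $\kappa\to\infty$.

\begin{lemma}\label{lem:moment}
Let $Z\ge0$ have finite mean $m$. If $r(Z)\le M$ and $\E[Z^2]\le\kappa(m^2+2M^2)$, then $m\le c(\kappa)M$.
\end{lemma}

\begin{proof}
The case $M=0$ is trivial. By scaling, assume $M=1$, so that $\p(Z>t)\le\min\{1,1/t\}$. We may assume $m\ge1$.

For $\kappa>1$, take $H=\kappa m^2$. From $Z\le\min\{Z,H\}+Z^2/(4H)$, we get
\[
m\le1+\log H+\frac{m^2+2}{4m^2}\le\log\kappa+2\log m+\frac74,
\]
and so $m\le c(\kappa)$.

For $\kappa=1$, the variance of $Z$ is at most $2$. Take $H=m+2.4$. Then
\[
7.76\ge\E[(H-Z)^2]\ge\E[(H-Z)_+^2]
=H^2-2\int_0^H(H-t)\,\p(Z>t)\d t\ge H^2-1-2H\log H.
\]
The last expression is increasing in $H\ge1$ and exceeds $7.9$ at $H=5$. Therefore $H<5$ and $m<2.6$.
\end{proof}

The third lemma is where dependence enters. We truncate the values, as in the core--tail decomposition of \citep{LY13,BILW20}, and control the tail by the subset bound of \citet{CRW22}.

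\begin{lemma}\label{lem:pairs}
Let $\mathbf Y$ be nonnegative and $\kappa$-dependent, with $s=\sum_jr(Y_j)<\infty$. Put $m_j=\E[\min\{Y_j,\kappa s\}]$. Then
\begin{equation}\label{eq:tail}
\E\Big[\sum_jY_j-\max_jY_j\Big]\le\sum_jm_j+\frac s2,
\end{equation}
and, for every $A\subseteq\cK$,
\begin{equation}\label{eq:core}
\sum_{j\in A}m_j\le c(\kappa)\max\Big\{s,\ r\Big(\sum_{j\in A}Y_j\Big)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $s>0$, as otherwise $\mathbf Y=0$. Let $N(t)$ be the number of indices $j$ with $Y_j>t$. Then
\[
\sum_jY_j-\max_jY_j=\int_0^\infty(N(t)-1)_+\d t.
\]
The integral over $[0,\kappa s]$ has mean at most $\sum_jm_j$. For the remaining part, use $(N-1)_+\le\binom N2$ and apply \eqref{eq:kappa} to each pair:
\begin{equation}\label{eq:bonf}
\E[(N(t)-1)_+]\le\sum_{i<j}\p(Y_i>t,\ Y_j>t)\le\frac\kappa2\Big(\sum_j\p(Y_j>t)\Big)^2\le\frac{\kappa s^2}{2t^2}.
\end{equation}
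The integral of this bound over $(\kappa s,\infty)$ is $s/2$, which proves \eqref{eq:tail}.

Next, let $Z=\sum_{j\in A}\min\{Y_j,\kappa s\}$. We have
\[
\E[\min\{Y_j,\kappa s\}^2]=\int_0^{\kappa s}2t\,\p(Y_j>t)\d t\le2\kappa s\,r(Y_j).
\]
Bounding the cross terms by \eqref{eq:kappa-f} gives $\E[Z^2]\le\kappa(\E[Z])^2+2\kappa s^2$. Since $r(Z)\le r(\sum_{j\in A}Y_j)$, Lemma~\ref{lem:moment} yields \eqref{eq:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Assume $M<\infty$. Apply Lemma~\ref{lem:select} with $J$ the smallest index maximizing $V_j$. Then $\sum_j\rho_j\le\SRev$ and $f_{\mathbf V}(S(\mathbf V)\setminus\{J\})\le\sum_jV_j-\max_jV_j$. By Lemma~\ref{lem:pairs} with $\mathbf Y=\mathbf V$ and $A=\cK$,
\[
\Rev\le\frac a{a-1}\Big(\log a+c(\kappa)+\frac12\Big)M.
\]
For $a=6$, the factor is less than $5.88$ when $\kappa=1$, and at most $8.82+2.4\log\kappa$ in general. The choice $a=1+\log\kappa$ gives the asymptotic statement.
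\end{proof}

\subsection{The price of positive dependence}

The leading term $\log\kappa$ in Theorem~\ref{th:one} is exact. The example below follows the idea of \citep{BCKW15,HN19}, in which buyers of different wealth want sets of items with small overlap.

\begin{proposition}\label{prop:lower}
For every integer $q\ge2$ and every $\kappa>q$, the supremum of $\Rev/\max\{\SRev,\BRev\}$ over all $K$ and all $\kappa$-dependent additive buyers is at least
\[
(1-1/q)\big(1+\log(\kappa/q)\big).
\]
Consequently, this supremum equals $\log\kappa+O(\log\log\kappa)$ as $\kappa\to\infty$.
\end{proposition}

\begin{proof}
Fix an integer $L\ge1$. Put $H=\kappa/q$ and $t_\ell=H^{\ell/L}$ for $\ell=0,\dots,L$. The items are the strings $i=(i_0,\dots,i_L)\in\{1,\dots,q\}^{L+1}$. Let $S_{\ell,u}=\{i:i_\ell=u\}$, which has $q^L$ elements. A buyer of type $(\ell,u)$ values each item of $S_{\ell,u}$ at $t_\ell/q^L$, and all other items at $0$. Choose $\ell$ so that the total value $T=t_\ell$ satisfies $\p(T\ge t_k)=1/t_k$ for each $k$. Independently, choose $u$ uniformly.

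Then $\BRev=r(T)=1$. Each value $V_i$ has the law of $T/q^L$ times an independent Bernoulli variable of mean $1/q$. Thus $r(V_i)=q^{-L-1}$ and $\SRev=1$. Every event $\{V_i>t\}$ has probability either $0$ or at least $1/(qH)=1/\kappa$, which implies \eqref{eq:kappa}.

Now let the buyer choose at most one of the sets $S_{\ell,u}$, at price $(1-1/q)t_\ell$. Type $(\ell,u)$ obtains utility $t_\ell/q$ from its own set. Any other set contains at most a fraction $1/q$ of the items it wants, and so gives less utility. Therefore
\[
\Rev\ge(1-1/q)\,\E[T]=(1-1/q)\big(1+L(1-H^{-1/L})\big).
\]
Let $L\to\infty$. For the last assertion, take $q=\lceil\log\kappa\rceil$ and use Theorem~\ref{th:one}.
\end{proof}

\section{Selling to several buyers}\label{sec:many}

There are now $n$ additive buyers and one copy of each item. Their value vectors $\mathbf V_b=(V_{b1},\dots,V_{bK})$ are independent of each other and need not be identically distributed. Here $\Rev$ denotes the optimal revenue over all Bayesian incentive compatible and interim individually rational mechanisms. For such a mechanism, averaging over the other buyers' types gives each buyer $b$ a pair $(S_b,p_b)$ satisfying \eqref{eq:ic}, with
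\begin{equation}\label{eq:supply}
\sum_b\p(j\in S_b(\mathbf V_b))\le1\quad\text{for every $j\in\cK$}.
\end{equation}

We compare $\Rev$ with \emph{sequential two-part tariffs}, as used for independent items in \citep{CM16,CZ17}. The buyers are visited in the order $1,\dots,n$. Buyer $b$ faces fixed item prices and an entry fee, which may depend on $b$ and on the set of unsold items. After paying the fee, the buyer may purchase any unsold items at their prices. These mechanisms are deterministic, dominant-strategy incentive compatible and ex post individually rational. Let $\TRev$ be the supremum of their revenues.

\begin{theorem}[Several additive buyers]\label{th:many}
If every $\mathbf V_b$ is pairwise negatively quadrant dependent, then
\[
\Rev\le27\,\TRev.
\]
If every $\mathbf V_b$ is $\kappa$-dependent, then
\[
\Rev\le(43+13\log\kappa)\,\TRev.
\]
\end{theorem}

The order $\log\kappa$ cannot be improved. Indeed, for one buyer, the fee earns at most $\BRev$ and the item prices earn at most $\SRev$, so Proposition~\ref{prop:lower} applies.

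\begin{proof}
Assume $\TRev<\infty$. Define
\[
\beta_j=\inf\Big\{t\ge0:\sum_b\p(V_{bj}>t)\le\frac12\Big\},\qquad
R_{bj}=\sup_{t\ge\beta_j}t\,\p(V_{bj}>t),\qquad R=\sum_{b,j}R_{bj}.
\]
By right-continuity, $\sum_b\p(V_{bj}>\beta_j)\le1/2$. Hence, if all prices for item $j$ are at least $\beta_j$, then this item is unsold on the arrival of any given buyer with probability at least $1/2$. The set of unsold items is independent of that buyer's values.

We first consider tariffs without fees. Charging buyer $b$ a price that nearly attains $R_{bj}$ shows that $\TRev\ge R/2$. If instead everyone faces a price $t<\beta_j$ for item $j$, then it is sold with probability at least $1-e^{-1/2}$, by independence of the buyers. Letting $t\uparrow\beta_j$ for every item with $\beta_j>0$, we conclude that
\begin{equation}\label{eq:nofee}
R\le2\,\TRev\qquad\text{and}\qquad\sum_j\beta_j\le2.55\,\TRev.
\end{equation}

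Next, let $Y_{bj}=(V_{bj}-\beta_j)_+$. Each vector $\mathbf Y_b$ is $\kappa$-dependent, and $r(Y_{bj})\le R_{bj}$. Put
\[
s_b=\sum_jr(Y_{bj}),\qquad m_{bj}=\E[\min\{Y_{bj},\kappa s_b\}],
\]
so that $\sum_bs_b\le R$. Consider the tariff with item prices $\beta_j$. When the unsold set is $A$, buyer $b$ enters exactly when $\sum_{j\in A}Y_{bj}$ exceeds the fee. We choose a fee whose expected revenue is within $\varepsilon$ of $r(\sum_{j\in A}Y_{bj})$. By \eqref{eq:core}, this expected revenue is at least
\[
\frac1{c(\kappa)}\sum_{j\in A}m_{bj}-s_b-\varepsilon.
\]
Each item belongs to $A$ with probability at least $1/2$. Averaging over $A$, summing over $b$ and letting $\varepsilon\downarrow0$ gives
\begin{equation}\label{eq:fee}
\sum_{b,j}m_{bj}\le2c(\kappa)(\TRev+R)\le6c(\kappa)\,\TRev.
\end{equation}

Finally, take any mechanism. For buyer $b$, let $J_b$ be the smallest index maximizing $Y_{bj}$ if the maximum is positive, and let $J_b=0$ otherwise. Since $J_b=j$ implies $V_{bj}>\beta_j$, we have $r(V_{bj}\id_{\{J_b=j\}})\le R_{bj}$. Moreover,
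\[
\sum_{j\in S_b(\mathbf V_b)\setminus\{J_b\}}V_{bj}\le\sum_{j\in S_b(\mathbf V_b)}\beta_j+\Big(\sum_jY_{bj}-\max_jY_{bj}\Big).
\]
Apply Lemma~\ref{lem:select} to each buyer and sum, using \eqref{eq:supply} and \eqref{eq:tail}. Together with \eqref{eq:nofee} and \eqref{eq:fee}, this gives
\begin{align*}
\Rev&\le\frac a{a-1}\Big(R\log a+\sum_j\beta_j+\sum_{b,j}m_{bj}+\frac R2\Big)\\
&\le\frac a{a-1}\big(2\log a+3.55+6c(\kappa)\big)\,\TRev.
\end{align*}
For $a=15$, the factor is less than $26.4$ when $\kappa=1$, and at most $42.1+12.9\log\kappa$ in general.
\end{proof}

The last example of Section~\ref{sec:notions} gives the following consequence.

\begin{corollary}
If each additive buyer's values form a Markov random field of weighted degree at most $\Delta$, then $\Rev\le(43+52\Delta)\,\TRev$, for any number of independent buyers.
\end{corollary}

\section{A buyer with a matroid constraint}\label{sec:matroid}

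We return to one buyer, who can now use only certain combinations of items. Fix a loopless matroid on $\cK$ with rank function $\rk$. Let $f_{\mathbf v}(S)$ be the maximum of $\sum_{j\in I}v_j$ over independent sets $I\subseteq S$. This valuation satisfies \eqref{eq:val}, and the greedy algorithm shows that
\begin{equation}\label{eq:greedy}
f_{\mathbf v}(\cK)=\int_0^\infty\rk(\{j:v_j>t\})\d t.
\end{equation}

\begin{theorem}[Matroid constraints]\label{th:matroid}
If $\mathbf V$ is negative upper orthant dependent, then
\[
\Rev\le23\max\{\SRev,\BRev\}.
\]
\end{theorem}

Write $y(A)=\sum_{j\in A}y_j$. Let $\mathcal P$ be the set of nonnegative vectors $y$ with $y(A)\le\rk(A)$ for all $A\subseteq\cK$. We use a theorem of \citet{E70}: for every nonnegative vector $z$,
\begin{equation}\label{eq:edmonds}
\max\{y(\cK):y\in\mathcal P,\ y\le z\}=\min_{F\subseteq\cK}\{\rk(F)+z(\cK\setminus F)\}.
\end{equation}

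We also need a lower bound on the rank of a negatively dependent random set. Sharper bounds are known under stronger forms of negative dependence \citep{QS22}, and no constant bound holds under pairwise independence alone \citep{DKP24}. A crude constant suffices here. It follows from the subset bound and the factorial estimate in the proof of \citet[Theorem 1]{CRW22}.

\begin{lemma}\label{lem:rank}
Let $y\in\mathcal P$, and let $A$ be a random set with $\p(j\in A)=y_j$ and $\p(D\subseteq A)\le\prod_{j\in D}y_j$ for all $j$ and $D$. Then $\E[\rk(A)]\ge y(\cK)/25$.
\end{lemma}

\begin{proof}
Put $g=y(\cK)$, and assume $g>0$. We have $\E[|A|]=g$ and $\E[|A|^2]\le g+g^2$. By Cauchy--Schwarz, $\p(A\ne\varnothing)\ge g/(1+g)$. This proves the claim for $g\le24$.

Suppose that $g>24$, and let $k=\lceil g/2\rceil$. Chebyshev's inequality gives $\p(|A|<k)\le4/g<1/6$. If $|A|\ge k$ and $\rk(A)\le g/20$, then $A$ contains a set of size $k$ and rank $i$ for some $1\le i\le g/20$. That set consists of an independent set $I$ of size $i$ and of $k-i$ further elements in the span of $I$. The span has $y$-weight at most $i$. Summing the product bound over all these choices gives
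\begin{align*}
\p\big(|A|\ge k,\ \rk(A)\le g/20\big)
&\le\sum_{1\le i\le g/20}\frac{g^i}{i!}\,\frac{i^{k-i}}{(k-i)!}
\le\frac{(g/20)^k}{k!}\sum_{1\le i\le g/20}\binom ki20^i\\
&\le\Big(\frac{eg}{10k}\Big)^k20^{g/20}
\le(e/5)^{g/2}\,20^{g/20}\le e^{-0.15g}<0.03,
\end{align*}
where we used $k!\ge(k/e)^k$. Thus $\rk(A)>g/20$ with probability at least $0.8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matroid}]
Assume that $M=\max\{\SRev,\BRev\}$ is finite. Define
\[
\tau=\inf\Big\{t\ge0:\sum_j\p(V_j>t)\le\frac12\Big\},\qquad
R=\sum_j\sup_{t\ge\tau}t\,\p(V_j>t).
\]
Post item prices $t_j\ge\tau$. If $V_j>t_j$ and all other values are at most $\tau$, then the buyer purchases item $j$. By \eqref{eq:kappa} with $\kappa=1$ and a union bound, this event has probability at least $\p(V_j>t_j)/2$. Hence $R\le2M$.

Let $A_t=\{j:V_j>t\}$ and $Z=\int_0^\tau\rk(A_t)\d t$. By \eqref{eq:greedy}, $Z$ is the value of $\cK$ when all item values are truncated at $\tau$. In particular, $r(Z)\le\BRev$.

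Let $J$ be the smallest index maximizing $V_j$ if the maximum exceeds $\tau$, and let $J=0$ otherwise. Then $\sum_jr(V_j\id_{\{J=j\}})\le R$, and
\[
f_{\mathbf V}(\cK\setminus\{J\})\le Z+\int_\tau^\infty(|A_t|-1)_+\d t.
\]
As in \eqref{eq:bonf}, the last integral has mean at most $\frac12\int_0^\infty\min\{1/2,R/t\}^2\d t=R/2$. Lemma~\ref{lem:select} therefore gives
\begin{equation}\label{eq:matroid}
\Rev\le\frac a{a-1}\big((2\log a+1)M+\E[Z]\big).
\end{equation}

It remains to bound $\E[Z]$. For $t<\tau$, let $g(t)$ be the common value in \eqref{eq:edmonds} for $z_j=\p(V_j>t)$, and let $y$ and $F$ attain it. Since $z(\cK)>1/2$ and there are no loops, $g(t)\ge1/2$.

Keep each element $j$ of $A_t$ independently with probability $y_j/z_j$. By \eqref{eq:nuod}, the resulting set satisfies the assumptions of Lemma~\ref{lem:rank}. Hence $\E[\rk(A_t)]\ge g(t)/25$.

In the other direction, $\rk(A_t)\le\rk(F)+|A_t\setminus F|$. With $\mu=z(\cK\setminus F)$, this gives
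\[
\big(\E[\rk(A_t)^2]\big)^{1/2}\le\rk(F)+\sqrt{\mu^2+\mu}\le g(t)+\frac12\le2g(t)\le50\,\E[\rk(A_t)].
\]
Minkowski's integral inequality now yields $\E[Z^2]\le2500\,(\E[Z])^2$. By Lemma~\ref{lem:moment}, $\E[Z]\le c(2500)M\le15M$, where the last step follows from $15-2\log15>\log2500+7/4$. Taking $a=12$ in \eqref{eq:matroid} gives a factor less than $22.9$.
\end{proof}

\begin{remark}[Unit demand]
For a matroid of rank one, $g(t)\le1$, so only the first case of Lemma~\ref{lem:rank} is used. The whole proof then involves only pairs of items. Furthermore, a bundle price earns the same as a common price on all items. Thus $\Rev\le23\,\SRev$ for a unit-demand buyer under pairwise negative quadrant dependence.
\end{remark}

\section{Conclusion}\label{sec:conc}

For additive buyers, simple mechanisms remain within a constant factor of optimal under negative dependence. A condition on pairs of items suffices, and the loss grows logarithmically as that condition is relaxed. Under negative upper orthant dependence, the constant-factor guarantee extends to one buyer with a matroid constraint.

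\textbf{Practical implications.}
A seller does not need to establish independence, or to fit a joint model, in order to justify posted prices. Bounds on bivariate tails are enough. For example, if a buyer belongs to one of $L$ equally likely market segments, with independent values within each segment, then Theorem~\ref{th:one} gives a factor $9+2.4\log L$.

\textbf{Discussion.}
Pairwise assumptions have been studied for prophet inequalities and sequential posted pricing \citep{CGLW21,DKP24}. Our benchmark is the optimal multi-item mechanism, which can use a buyer's report about one item to set the price of another. Lemma~\ref{lem:select} bounds this advantage by the value of the items other than the favourite, and negative dependence keeps that value comparable to the revenue of posted prices. For Markov random fields, our results extend those of \citet{LPS24} in the number of buyers, while theirs cover more general valuations.

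\textbf{Open problems.}
We do not claim that the constants $5.9$, $27$ and $23$ are optimal. It would be interesting to know whether the best constant under negative dependence differs from that under independence. We also leave open the case of several buyers with matroid constraints, and the case of general subadditive valuations.

\end{document}
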